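\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dvr}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Magneto-viscoelastic fluids with rapidly growing energies]{Strong well-posedness for magneto-viscoelastic fluids with rapidly growing elastic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcke, Knopf, Mitra and Schl\"omerkemper proved global strong well-posedness for a two-dimensional magneto-viscoelastic fluid with quadratic elastic energy. First, we extend their theorem, for data of any size, to all frame-indifferent convex energies with polynomially bounded derivatives, and to a class of energies that may grow arbitrarily fast. This class contains the exponential laws for soft tissue. The proof rests on a weighted energy estimate that matches frequencies of the velocity with levels of the elastic energy. Second, we prove Lipschitz stability in the strong norms. Finally, we give a conditional result in three dimensions: a point singularity of the Navier--Stokes equations with a flat force and power-type bounds can be reproduced, from rest, by a smooth magnetic field alone.
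\end{abstract}
\maketitle

\section{Introduction}

In a magneto-viscoelastic fluid, flow, strain and magnetization act on one another, so that an applied magnetic field can move the material. Many soft materials stiffen strongly under strain, and the energies describing them grow like a high power or an exponential of the deformation. We ask whether such stiffening is compatible with global regularity.

Let $\Omega\subset\R^d$ be a bounded domain with $C^4$-boundary, where $d=2$ unless stated otherwise. For $T>0$ put $Q_T=\Omega\times(0,T)$ and $\Sigma_T=\partial\Omega\times(0,T)$. The unknowns are the \emph{velocity} $v$, the \emph{pressure} $p$, the \emph{deformation tensor} $F:Q_T\to\R^{d\times d}$ and the \emph{magnetization} $M:Q_T\to\R^3$. The \emph{external field} $H:Q_T\to\R^3$ is given. The model reads
\begin{subequations}\label{sys}
\begin{alignat}{2}
\partial_tv+(v\cdot\nabla)v+\dvr\big(\nabla M\odot\nabla M-S(F)\big)+\nabla p&=\nu\Delta v+(\nabla H)^TM&\quad&\text{in }Q_T,\label{eqv}\\
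\dvr v&=0&&\text{in }Q_T,\\
\partial_tF+(v\cdot\nabla)F-\nabla v\,F&=\kappa\Delta F&&\text{in }Q_T,\label{eqF}\\
\partial_tM+(v\cdot\nabla)M&=\Delta M-f(M)+H&&\text{in }Q_T,\label{eqM}\\
v=0,\quad F=0,\quad\partial_nM&=0&&\text{on }\Sigma_T,\\
(v,F,M)(\cdot,0)&=(v_0,F_0,M_0)&&\text{in }\Omega.
\end{alignat}
\end{subequations}
Here $\nu,\kappa,\alpha>0$, $f(M)=\alpha^{-2}(|M|^2-1)M$, $\nabla M\odot\nabla M=(\nabla M)^T\nabla M$, and
\[S(F)=DW(F)F^T\]
is the stress of the elastic energy $W$. For $W(F)=\frac12|F|^2$, Garcke, Knopf, Mitra and Schl\"omerkemper \cite[Theorem~3.2]{GKMS} proved that \eqref{sys} has a unique global strong solution. They name the three-dimensional case as an open problem.

\subsection{Contents and main results}
\begin{itemize}[leftmargin=*]
\item \textbf{Strong well-posedness.} Theorem~\ref{main} gives the conclusion of \cite[Theorem~3.2]{GKMS} for two classes of energies. The first contains every frame-indifferent convex $W$ with polynomially bounded third derivatives. Here the data are the same as in \cite{GKMS}. The second class is governed by an Osgood condition of the form
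\begin{equation}\label{osg}
|S|\le W\,N(W),\qquad\int^\infty\frac{\mathrm ds}{sN(s)}=\infty ,
\end{equation}
and for it we take $F_0$ bounded. It contains non-convex energies, iterated exponentials, and energies growing faster than any prescribed function.
\item \textbf{Stability.} For the same energies, the solution depends in a locally Lipschitz way on the field and the initial data (Theorem~\ref{stab}).
\item \textbf{The three-dimensional model.} Under an explicit hypothesis (B) on the forced Navier--Stokes equations, a smooth field $H$ drives the material from rest to a singularity (Theorem~\ref{blow}). The two-dimensional results do not use (B).
\end{itemize}

\subsection{Comments on the elastic energy}
For constant $N$, \eqref{osg} is Ball's condition on the Kirchhoff stress \cite{Ball}. If $W=w(|F|^2)$ and $\rho w'(\rho)=wN(w)$, then $\mathrm dw/(wN(w))=\mathrm d\rho/\rho$. In this case the integral in \eqref{osg} diverges exactly when $w$ is finite at every finite strain. So the condition does not limit the growth of $w$.

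The difficulty is that the energy law puts at best $W(F)$, and not $S(F)$, in $L^2(Q_T)$. A direct Gronwall argument for $\int_\Omega W(F)^q$ leads to the requirement $\int^\infty\mathrm ds/(sN(s)^2)=\infty$. This already fails for $W=e^{|F|^2}$, where $N(s)\sim\log s$. We save one factor $N$ by retaining, in a weighted estimate, the cancellation between the work of the stress and the stretching of $F$.

Our assumptions also include a regularity condition on $W$. We do not treat completely arbitrary convex energies, energies that are infinite at finite strain, or the case $\kappa=0$.

\subsection{Bibliographical remarks}
The model and its weak solutions go back to \cite{Forster}. Their uniqueness in two dimensions is proved in \cite{SZ}. The magnetic part is close to the liquid crystal system of Lin and Liu \cite{LL}. For the variant with Landau--Lifshitz--Gilbert dynamics, \cite{BFLS,KKS,DKS} allow more general energies of quadratic growth. They obtain weak solutions for small data, local strong solutions, or solutions that are regular except at finitely many times. Planar large-data regularity with stress diffusion is known for Oldroyd-B fluids \cite{CK} and related rate-type fluids \cite{BMRod}. We know of no earlier large-data regularity theorem for \eqref{sys} with superquadratic energy.

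The passage from $N^2$ to $N$ has a precedent for the slightly supercritical hyperdissipative Navier--Stokes equations. There Barbato, Morandin and Romito \cite{BMR} improved a result of Tao \cite{Tao} by following the energy flux between scales. In our setting a Fourier decomposition of $F$ is not adapted to $W$, so we decompose the elastic energy by its level sets instead.

Blow-up for the three-dimensional Navier--Stokes equations with a smooth force is due to OpenAI \cite{OAI}; see also Lei and Ren \cite{LR1,LR2}. It does not apply directly to \eqref{sys}, which has no free body force. According to \cite{LR2}, Alp\"oge and Buckmaster have announced unforced blow-up, with a numerical certificate to follow. Such a singularity in a bounded domain would also be one for \eqref{sys} with $H=0$. We do not use this announcement. The fast loops in Section~\ref{sec3d} are the Lie bracket device of geometric control theory, cf.\ \cite{AS}.

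\section{Functional spaces and preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The closures of the solenoidal test functions in $L^2$ and $W^{1,2}$ are $L^2_{\dvr}$ and $W^{1,2}_{0,\dvr}$, and $W^{2,2}_n=\{u\in W^{2,2}:\partial_nu=0\}$. Let $\PP$ be the Leray projector and $A=-\PP\Delta$ the Stokes operator, with domain $W^{2,2}\cap W^{1,2}_{0,\dvr}$. For the standard Stokes and Navier--Stokes theory see \cite{BF}. By interpolation, $D(A^\theta)\hookrightarrow W^{2\theta,2}$ for $0\le\theta\le1$. For $d=2$ we have
\begin{equation}\label{emb}
\|u\|_4\le C\|A^{1/4}u\|_2,\qquad\|\nabla u\|_4\le C\|A^{3/4}u\|_2,\qquad\|z\|_4^2\le C\|z\|_2\|z\|_{W^{1,2}}.
\end{equation}
For triples $y=(v,F,M)$ we use the spaces
\begin{gather*}
Z_0=L^2_{\dvr}\times L^2\times W^{1,2},\qquad Z=W^{1,2}_{0,\dvr}\times W^{1,2}_0\times W^{2,2}_n,\\
Z_1=Z\cap(W^{2,2}\times W^{2,2}\times W^{3,2}),\qquad X_T=W^{1,2}(0,T;Z_0)\cap L^2(0,T;Z_1)\hookrightarrow C([0,T];Z).
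\end{gather*}
The fields lie in $\HH=L^2(0,T;W^{1,2}(\Omega))$. A \emph{strong solution} on $[0,T]$ is a solution with $y\in X_T$, $p\in L^2(0,T;W^{1,2})$ and $\int_\Omega p=0$. This is the class used in \cite{GKMS}.

We make the following assumptions, in which $L\ge1$ is a constant and $F,G\in\R^{2\times2}$ are arbitrary.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $W\in C^3(\R^{2\times2})$, and there is a convex $\Phi\in C^2(\R^{2\times2})$ with $\Phi\ge\Phi(0)=1$ such that the following holds. If $S_0(F)=D\Phi(F)F^T$ and $S_1$ is the trace-free part of $S-S_0$, then
\[|S_1(F)|^2\le L\Phi(F),\qquad|DS_1(F)|\le L(1+|F|)^L.\]
\item One of the following two conditions holds.
\begin{itemize}
\item[(P)] $|D^3W(F)|+|D^2\Phi(F)|\le L(1+|F|)^L$.
\item[(O)] There is a nondecreasing $C^1$-function $N:[1,\infty)\to[1,\infty)$ with
\begin{equation}\label{N}
\lim_{s\to\infty}\frac{sN'(s)}{N(s)}=0,\qquad\int_1^\infty\frac{\mathrm ds}{sN(s)}=\infty,
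\end{equation}
such that
\begin{equation}\label{O}
|S_0|\le\Phi N(\Phi),\qquad|D\Phi[G]|^2+\frac{|DS_0[G]|^2}{N(\Phi)^2}\le L\,\Phi\,D^2\Phi[G,G].
\end{equation}
\end{itemize}
\end{enumerate}

\begin{lem}\label{examples}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Every frame-indifferent convex $W\in C^3$ with polynomially bounded $D^3W$ satisfies \textup{(A1)} and \textup{(P)}.
\item Let $W(F)=w_0(\det F)+\sum_{i=1}^Iw_i(|FB_i|^2)$ with constant matrices $B_i$ and $C^3$-functions $w_i$, and let $N$ be as in \eqref{N}. Suppose that each $w=w_i$, $i\ge1$, is either affine and increasing or satisfies, for large $\rho$,
\begin{equation}\label{w}
w\ge c\rho^2,\quad w'>0,\quad(w')^2\le Cww'',\quad\rho w'+\rho\sqrt{ww''}\le CwN(w).
\end{equation}
Then $W$ satisfies \textup{(A1)} and \textup{(O)}.
\item For suitable $N$, \eqref{w} holds for polynomials of degree at least two with positive leading coefficient, for iterated exponentials of nonconstant polynomials with positive leading coefficient, and for some functions that eventually exceed any given increasing function.
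\end{enumerate}
\end{lem}

In particular, the St.~Venant--Kirchhoff energy is covered, since $|F^TF-\mathrm{Id}|^2=|F|^4-2|F|^2+2-2(\det F)^2$. So are the Fung--Demiray energy $e^{b|F|^2}$ and the fibre energy $c|F|^2+\sum_ik_1\exp(k_2(|Fa_i|^2-1)^2)$ of \cite{HGO}, taken without a tension--compression switch.

\begin{proof}
(a) Frame indifference gives $W(-F)=W(F)$, so $0$ is a minimum point. Take $\Phi=W-W(0)+1$.

(b) The term $w_0(\det F)$ adds a multiple of the identity to $S$. Consider one $w$ satisfying \eqref{w}, with matrix $B$. Put $X=FB$, $\Gamma=GB$, $\rho=|X|^2$ and $\Phi=\tilde w(\rho):=w(\rho)-w(0)+K\rho+1$. For large $K$ we have $\tilde w'\ge1$ and
\[D^2\Phi[G,G]=2\tilde w'|\Gamma|^2+4w''(X:\Gamma)^2\ge\tilde w'|\Gamma|^2+4|w''|(X:\Gamma)^2 .\]
Moreover $D\Phi[G]=2\tilde w'X:\Gamma$ and $S_0=2\tilde w'XX^T$, so that $|DS_0[G]|^2\le C(\rho^2|w''|+\rho\tilde w')D^2\Phi[G,G]$. For large $\rho$, $\tilde w\asymp w$ and $\tilde w'\asymp w'$. Thus \eqref{w} yields \eqref{O} after $N$ is multiplied by a constant. For bounded $\rho$, \eqref{O} follows from $D^2\Phi[G,G]\ge|\Gamma|^2$. The remaining stress $-2KXX^T$ obeys (A1) because $\rho^2\le C\Phi$. For affine $w$ take $K=0$. For a sum take $\Phi=1+\sum_i(\Phi_i-1)$ and use that $N$ is nondecreasing.

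(c) For the first two families $ww''\asymp(w')^2$. The quotient $\rho w'/w$ is bounded for polynomials. For a $k$-fold exponential it is comparable to the product of the first $k$ iterated logarithms of $w$, and this product satisfies \eqref{N}.

For the last claim let $b(x)=\sum_k(1-e^{-x/R_k})$, where $R_k$ increases and $\sum R_k^{-1}\le\frac12$. Then $b(x)\to\infty$, as slowly as we wish if $R_k$ grows fast enough, and $b''/b'\to0$. Hence $N(s)=1/b'(\log s)\ge2$ satisfies \eqref{N}. The function $w=\exp(b^{-1}(\log\rho))$ has $\rho w'=wN(w)$ and $\rho^2w''\asymp wN(w)^2$, which gives \eqref{w}.
\end{proof}

\section{Global existence}

\begin{thm}\label{main}
Let $d=2$ and assume \textup{(A1)} and \textup{(A2)}. Let $T>0$, $H\in\HH$ and $y_0=(v_0,F_0,M_0)\in Z$. In case \textup{(O)} assume also that $F_0\in L^\infty(\Omega)$. Then \eqref{sys} has a unique strong solution on $[0,T]$. It satisfies
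\begin{equation}\label{bound}
\|y\|_{X_T}+\|p\|_{L^2(0,T;W^{1,2})}\le C,\qquad\text{and in case \textup{(O)} also}\quad\|F\|_{L^\infty(Q_T)}\le C.
\end{equation}
The constant depends only on $\Omega,T,\nu,\kappa,\alpha,W$, the quantities in \textup{(A1)--(A2)}, and upper bounds for $\|y_0\|_Z$, $\|H\|_\HH$ and, in case \textup{(O)}, $\|F_0\|_\infty$.
\end{thm}

We first construct local solutions. We then show that the magnetic force and $\dvr S_1(F)$ are bounded in $L^2$, which suffices in case (P). In case (O), a weighted estimate gains a fraction of a derivative for $v$, and this bounds $F$.

\subsection{Local existence}
The operator $\LL=\operatorname{diag}(\nu A,-\kappa\Delta,1-\Delta)$ is positive and self-adjoint on $Z_0$, with domain $Z_1$ and form domain $Z$. Modulo gradients, $\dvr(\nabla M\odot\nabla M)-(\nabla H)^TM$ equals $(\nabla M)^T(\Delta M+H)$. So \eqref{sys} becomes $y'+\LL y=\GG(y,H)$ with
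\[
\GG(y,H)=\begin{pmatrix}\PP\big[\dvr S(F)-(v\cdot\nabla)v-(\nabla M)^T(\Delta M+H)\big]\\ \nabla v\,F-(v\cdot\nabla)F\\ M-f(M)-(v\cdot\nabla)M+H\end{pmatrix}.
\]

\begin{lem}\label{local}
In the setting of Theorem~\ref{main}, strong solutions are unique. From any starting time they exist on an interval whose length depends on the initial value only through an upper bound for $\|y_0\|_Z$ and, in case \textup{(O)}, for $\|F_0\|_\infty$. The same holds for $d=3$ and $S=0$.
\end{lem}

\begin{proof}
First let (P) hold, or let $d=3$ and $S=0$. Put
\[|y|_*=\|v\|_{W^{1,4}}+\|F\|_{W^{1,4}}+\|M\|_{W^{2,4}}\le C\|y\|_Z^{1/4}\|y\|_{Z_1}^{3/4}.\]
If $\|y_1\|_Z,\|y_2\|_Z\le K$ and a bar denotes a difference, then
\begin{equation}\label{lip}
\|\GG(y_1,H_1)-\GG(y_2,H_2)\|_{Z_0}\le C_K\Big(|\bar y|_*+\big(|y_1|_*+|y_2|_*+\|H_1\|_{W^{1,2}}\big)\|\bar y\|_Z+\|\bar H\|_{W^{1,2}}\Big).
\end{equation}
Indeed, in each bilinear term we put both factors in $L^4$. For $f$ we use that $W^{2,2}$ is an algebra. For the stress we use $\|DS(F_2)\|_4\le C_K$ and $\|DS(F_1)-DS(F_2)\|_4\le C_K\|\bar F\|_8$.

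On an interval $I$ of length $\tau\le1$, let $y\mapsto\tilde y$ be defined by $\tilde y'+\LL\tilde y=\GG(y,H)$ with initial value $y_0$. By \eqref{lip}, on the ball of radius $K$ in $C(I;Z)\cap L^2(I;Z_1)$ this map has Lipschitz constant at most $C_K(\tau^{1/8}+\|H\|_{L^2(I;W^{1,2})})$. It sends $0$ to an element of norm at most $C(\|y_0\|_Z+\|H\|_\HH)$. Choosing $K$ large and then $\tau$ small gives a contraction. The same estimate gives uniqueness. The pressure is recovered from \eqref{eqv}.

Now let (O) hold. For every strong solution, $J=\nabla v\,F-(v\cdot\nabla)F$ satisfies $\|J\|_3\le C\|y\|_Z\|y\|_{Z_1}$. The $L^3$--$L^\infty$ estimate for the heat semigroup gives
\[\|F(t)\|_\infty\le\|F_0\|_\infty+Ct^{1/6}\|J\|_{L^2(0,t;L^3)}.\]
So $F$ is bounded, and $\|F(t)\|_\infty\le\|F_0\|_\infty+1$ for a time controlled by $K$. Existence and uniqueness now follow by cutting off $W$ outside a large ball.
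\end{proof}

\subsection{Estimates at the level of the energy}
In the rest of this section, $y$ is a strong solution on $[0,T']$ with $T'\le T$, and time norms refer to this interval. Constants are as in Theorem~\ref{main} and do not depend on $T'$. The chain rules below are valid because $F$ is bounded in case (O), and lies in $L^\infty(0,T';L^q)$ for all $q<\infty$ in case (P). We write the momentum equation as
\begin{equation}\label{mom}
\partial_tv+\nu Av+\PP(v\cdot\nabla)v=\PP\dvr S_0(F)+\PP g,\qquad g:=\dvr S_1(F)-(\nabla M)^T(\Delta M+H).
\end{equation}

\begin{lem}\label{energy}
We have
\[\sup_t\big(\|v\|_2+\|M\|_{W^{1,4}}\big)+\|\nabla v\|_{L^2(Q_{T'})}+\|g\|_{L^2(Q_{T'})}\le C,\]
and, for every $r\ge2$, $\ \sup_t\|F\|_r+\int_{Q_{T'}}|F|^{r-2}|\nabla F|^2\le C_r$.
\end{lem}

\begin{proof}
\textit{Step 1: The energy.} Let $E=\int_\Omega\frac12|v|^2+\Phi(F)+\frac12|\nabla M|^2+\frac1{4\alpha^2}(|M|^2-1)^2$. Test \eqref{mom}, \eqref{eqF} and \eqref{eqM} with $v$, $D\Phi(F)$ and $f(M)-\Delta M$. The terms containing $S_0$ cancel. Since $\Phi$ is convex and $D\Phi(0)=0$,
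\[E'+\nu\|\nabla v\|_2^2+\|\Delta M-f(M)\|_2^2\le-\int_\Omega S_1(F):\nabla v-\int_\Omega H\cdot\big(\Delta M-f(M)+(v\cdot\nabla)M\big).\]
We have $\|S_1(F)\|_2^2\le LE$ and $\|H\|_4\|v\|_4\|\nabla M\|_2\le\frac\nu4\|\nabla v\|_2^2+C\|H\|_{W^{1,2}}^2E$. Gronwall's inequality bounds $E$ and $\int\|\nabla v\|_2^2$.

\textit{Step 2: The deformation.} Test \eqref{eqF} with $r|F|^{r-2}F$ and put $z=|F|^{r/2}$. As $r^2-r-1\ge r^2/4$,
\begin{equation}\label{Fr}
\ddt\|z\|_2^2+\kappa\|\nabla z\|_2^2+\kappa\int_\Omega|F|^{r-2}|\nabla F|^2\le r\int_\Omega|\nabla v|z^2 .
\end{equation}
By \eqref{emb} the right-hand side is at most $\kappa\|\nabla z\|_2^2+Cr^2\|\nabla v\|_2^2\|z\|_2^2$. Gronwall's inequality gives the bounds for $F$. By (A1) they bound $\dvr S_1(F)$ in $L^2(Q_{T'})$.

\textit{Step 3: The magnetization.} Now put $z=|\nabla M|^2$. Tangential differentiation of $\partial_nM=0$ gives $\partial_nz\le Cz$ on $\partial\Omega$. Test the gradient of \eqref{eqM} with $z\nabla M$ and use $Df\ge-\alpha^{-2}\mathrm{Id}$. This yields
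\[\frac14\ddt\|z\|_2^2+\frac12\|\nabla z\|_2^2+\int_\Omega z|\nabla^2M|^2\le\|\nabla v\|_2\|z\|_4^2+C\|z\|_2^2+C\|z\|^2_{L^2(\partial\Omega)}+\|\nabla H\|_2\|z\|_3^{3/2}.\]
Both $\|z\|_4^2$ and $\|z\|_{L^2(\partial\Omega)}^2$ are at most $C\|z\|_2\|z\|_{W^{1,2}}$, and $\|z\|_3^3\le C\|z\|_2^2\|z\|_{W^{1,2}}$. Hence
\[\ddt\|z\|_2^2+\int_\Omega z|\nabla^2M|^2\le C\big(1+\|\nabla v\|_2^2+\|\nabla H\|_2^2\big)\big(1+\|z\|_2^2\big).\]
So $\nabla M$ is bounded in $L^\infty(0,T';L^4)$ and $|\nabla M||\nabla^2M|$ in $L^2(Q_{T'})$. This bounds the magnetic part of $g$.
\end{proof}

\subsection{The weighted energy estimate}
The next proposition is the core of the proof.

\begin{prop}\label{key}
In case \textup{(O)} there is $\gamma\in(0,\frac18]$, with the same dependence as $C$, such that
\[\int_0^{T'}\|A^{(1+\gamma)/2}v\|_2^2\,\mathrm dt\le C.\]
\end{prop}

\begin{proof}
Let $\gamma\in(0,\frac18]$, to be fixed in Step 4. Until then the constants $C$ do not depend on $\gamma$.

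\textit{Step 1: The weight.} Define a continuous function $h$ by
\begin{equation}\label{h}
h=1\ \text{ on }[0,1],\qquad sh'(s)=\gamma h(s)\min\Big\{1,\frac{\sqrt{h(s)}}{N(s)}\Big\}\ \text{ for }s>1 .
\end{equation}
It is defined on $[0,\infty)$ and nondecreasing. From \eqref{h} and \eqref{N},
\begin{equation}\label{slow}
h(s)\le(s/\mu)^{1/8}h(\mu)\quad(s\ge\mu>0),\qquad N(s)\le C(s/\mu)^{1/8}N(\mu)\quad(s\ge\mu\ge1).
\end{equation}
We claim that
\begin{equation}\label{grow}
h(s)\ge c_\gamma s^\gamma\quad\text{for all }s\ge0,
\end{equation}
where $c_\gamma>0$ depends only on $\gamma$ and $N$. Choose $s_1>1$ with $sN'/N\le\gamma/4$ on $[s_1,\infty)$. If $\sqrt h<N$ on all of this interval, then $(-2h^{-1/2})'=\gamma/(sN)$ there. This contradicts \eqref{N}, because $h^{-1/2}$ is bounded. So $\sqrt h\ge N$ at some $s_2\ge s_1$. At every $s\ge s_1$ where $\sqrt h\ge N$, we have $s(\log(\sqrt h/N))'\ge\gamma/4$. The inequality therefore persists, and $sh'=\gamma h$ on $[s_2,\infty)$. This proves \eqref{grow}.

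\textit{Step 2: The weighted energy.} Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The function
\[\tilde h(s)=1+\int_1^\infty h'(\mu)\zeta(s/\mu)\,\mathrm d\mu\]
is smooth and nondecreasing, and $\frac12h(s)\le h(s/2)\le\tilde h(s)\le h(s)$. Let $\varphi$ solve $\varphi'=\tilde h(\varphi)$, $\varphi(0)=0$. It is increasing and convex on $[0,\infty)$. Put
\[Y=\varphi(\Phi(F)),\qquad\Lambda=h(Y)\sum_jD^2\Phi(F)[\partial_jF,\partial_jF].\]
Since $\Phi(F)=\int_0^Y\mathrm ds/\tilde h(s)$, \eqref{slow} gives $1\le\Phi(F)\le Y\le\Phi(F)^2$ and $\Phi(F)\le3Y/h(Y)$. So \eqref{O} implies
\begin{equation}\label{pt}
|\nabla Y|\le C\sqrt{Y\Lambda},\qquad|S_0(F)|\le C\frac{N(Y)}{h(Y)}Y,\qquad|\nabla S_0(F)|\le C\frac{N(Y)}{h(Y)}\sqrt{Y\Lambda}.
\end{equation}
Expand $v=\sum v_j\psi_j$ in orthonormal eigenfunctions, $A\psi_j=\lambda_j\psi_j$, and define
\[\EE=\frac12\sum_jh(\lambda_j)v_j^2+\int_\Omega Y,\qquad\DD=\sum_jh(\lambda_j)\lambda_jv_j^2+\int_\Omega\Lambda .\]
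As $h(\lambda_j)\le C\lambda_j$ and $Y\le\Phi(F)^2$, we have $\EE(0)\le C$ and $\|h(A)v\|_2^2\le C\DD$.

For $\mu\ge1$ let $v^<=\sum_{\lambda_j\le\mu}v_j\psi_j$, $v^>=v-v^<$ and $\zeta_\mu=\zeta(Y/\mu)$. Then
\[h(A)v=v+\int_1^\infty h'(\mu)v^>\,\mathrm d\mu,\qquad\tilde h(Y)=1+\int_1^\infty h'(\mu)\zeta_\mu\,\mathrm d\mu .\]
The first integral converges in $W^{1,2}_0$ whenever $v(t)\in D(A)$. The second extends over a bounded range. We test \eqref{mom} with $h(A)v$ and \eqref{eqF} with $\tilde h(Y)D\Phi(F)$, and drop the dissipative term $\kappa\int\varphi''|\nabla\Phi(F)|^2$. The two stress terms add up to $\int_\Omega S_0(F):(\tilde h(Y)\nabla v-\nabla h(A)v)$, and
\[\tilde h(Y)\nabla v-\nabla h(A)v=\int_1^\infty h'(\mu)\big(\zeta_\mu\nabla v^<-(1-\zeta_\mu)\nabla v^>\big)\,\mathrm d\mu .\]
In the convective term we use $\int(v\cdot\nabla)v\cdot v=\int(v\cdot\nabla)v^>\cdot v^>=0$, and to $g$ we apply Young's inequality. With $c_0=\frac18\min\{\nu,\kappa\}$ we obtain
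\begin{equation}\label{wen}
\EE'+2c_0\DD\le\int_1^\infty h'(\mu)(I_1+I_2+I_3)\,\mathrm d\mu+C\|g\|_2^2,
\end{equation}
where
\[I_1=\int_\Omega\zeta_\mu S_0(F):\nabla v^<,\quad I_2=\int_\Omega\dvr\big((1-\zeta_\mu)S_0(F)\big)\cdot v^>,\quad I_3=-\int_\Omega(v\cdot\nabla)v^<\cdot v^> .\]

\textit{Step 3: The fluxes.} Define nonnegative functions $a,b,c$ of $\mu$ by
\[a^2=h(\mu)\sum_j\lambda_jv_j^2\min\Big\{\frac{\lambda_j}\mu,\frac\mu{\lambda_j}\Big\}^{1/2},\quad
b^2=\int_{\{Y>\mu\}}\Big(\frac\mu Y\Big)^{1/4}Y^2,\quad
c^2=\int_{\{Y\le2\mu\}}\Big(\frac Y\mu\Big)^{1/2}\Lambda .\]
By Fubini's theorem and \eqref{slow},
\begin{equation}\label{abc}
\int_1^\infty(a^2+c^2)\frac{\mathrm d\mu}\mu\le C\DD,\qquad\int_1^\infty b^2\frac{\mathrm d\mu}\mu\le4\|Y\|_2^2\le C\EE(\EE+\DD).
\end{equation}
The last inequality is \eqref{emb} for $z=\sqrt Y$, combined with \eqref{pt}. From \eqref{emb} and the definition of $a$ we also get
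\begin{equation}\label{vv}
\mu^{-1/4}\|\nabla v^<\|_4+\mu^{1/4}\|v^>\|_4+\mu^{1/2}\|v^>\|_2\le Ch(\mu)^{-1/2}a .
\end{equation}

Where $\zeta_\mu\ne0$ we have $Y>\mu$. There \eqref{pt} and \eqref{slow} give
\[|S_0(F)|\le C\frac{N(\mu)}{h(\mu)}\Big(\frac Y\mu\Big)^{1/4}\cdot\Big(\frac\mu Y\Big)^{1/8}Y .\]
H\"older's inequality with exponents $4,2,4$ and \eqref{vv} yield
\[|I_1|\le C\frac{N(\mu)}{h(\mu)}\Big(\frac\EE\mu\Big)^{1/4}b\,\|\nabla v^<\|_4\le C\frac{N(\mu)}{h(\mu)^{3/2}}\,\EE^{1/4}ab .\]

The integrand of $I_2$ vanishes unless $Y\le2\mu$. On that set $N(Y)\le CN(\mu)$, $h(\mu)\le C(\mu/Y)^{1/4}h(Y)$ and $|\nabla\zeta_\mu|\le C|\nabla Y|/Y$. Hence, by \eqref{pt},
\[\big|\nabla\big((1-\zeta_\mu)S_0(F)\big)\big|\le C\frac{N(Y)}{h(Y)}\sqrt{Y\Lambda}\le C\frac{N(\mu)}{h(\mu)}\,\mu^{1/2}\Big(\frac Y\mu\Big)^{1/4}\sqrt\Lambda .\]
Using \eqref{vv} again, and Lemma~\ref{energy} for $\|v\|_2$, we find
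\[|I_2|\le C\frac{N(\mu)}{h(\mu)^{3/2}}\,ac,\qquad|I_3|\le\|v\|_2\|\nabla v^<\|_4\|v^>\|_4\le\frac{Ca^2}{h(\mu)} .\]
The weight \eqref{h} satisfies $\mu h'N\le\gamma h^{3/2}$ and $\mu h'\le\gamma h$. Therefore
\begin{equation}\label{flux}
\mu h'(\mu)\big(|I_1|+|I_2|+|I_3|\big)\le C\gamma\big(a^2+c^2+\EE^{1/2}b^2\big).
\end{equation}

\textit{Step 4: Choice of $\gamma$.} By \eqref{wen}, \eqref{abc} and \eqref{flux},
\[\EE'+2c_0\DD\le C_1\gamma(1+\EE)^3(1+\DD)+C_1\|g\|_2^2\]
with $C_1$ independent of $\gamma$. By Step 2 and Lemma~\ref{energy} there is a constant $K_1$, also independent of $\gamma$, with $\EE(0)+c_0T+C_1\|g\|_{L^2(Q_{T'})}^2\le K_1-1$. Fix $\gamma$ such that $C_1\gamma(1+K_1)^3\le c_0$. As long as $\EE\le K_1$, integration gives
\[\EE(t)+c_0\int_0^t\DD\le K_1-1 .\]
Since $\EE$ is continuous, this holds on all of $[0,T']$. The claim follows from \eqref{grow}.
\end{proof}

\subsection{Global existence of strong solutions}
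\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{local} it suffices to prove \eqref{bound} on $[0,T']$ with a constant independent of $T'$.

\textit{Step 1: Boundedness of $F$ in case \textup{(O)}.} We use the Moser--Alikakos iteration \cite{Al}. Let $q=2/(1-\gamma)>2$ and $\beta(t)=\|\nabla v(t)\|_q$. By Proposition~\ref{key} and $W^{\gamma,2}\hookrightarrow L^q$, we have $\int\beta^2\,\mathrm dt\le C$. The conjugate exponent $q'$ is less than $2$; put $l=2q'/(2-q')$. The Gagliardo--Nirenberg and Young inequalities, followed by Nash's inequality $\|z\|_2^2\le C\|z\|_1\|\nabla z\|_2$, bound the right-hand side of \eqref{Fr} by
\[Cr\beta\|z\|_2^{2/q'}\|\nabla z\|_2^{2/q}\le\frac\kappa2\|\nabla z\|_2^2+(\beta^2+Cr^l)\|z\|_2^2\le\kappa\|\nabla z\|_2^2+\beta^2\|z\|_2^2+Cr^{2l}\|z\|_1^2 .\]
Here $C$ does not depend on $r$. For $m_r=\max\{\|F_0\|_\infty,\sup_t\|F\|_r\}$, Gronwall's inequality gives $m_r\le(Cr^{2l})^{1/r}m_{r/2}$. Iterating over $r=4,8,16,\dots$ yields $\|F\|_{L^\infty(Q_{T'})}\le Cm_2\le C$.

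\textit{Step 2: The velocity.} By Lemma~\ref{energy}, together with either (P) or Step 1, $\dvr S_0(F)$ and $\dvr S(F)$ are bounded in $L^2(Q_{T'})$. Testing \eqref{mom} with $Av$ gives
\[\ddt\|\nabla v\|_2^2+\nu\|Av\|_2^2\le C\|v\|_2^2\|\nabla v\|_2^4+C\|g+\dvr S_0(F)\|_2^2 .\]
So $v$ is bounded in $L^\infty(0,T';W^{1,2})\cap L^2(0,T';W^{2,2})$.

\textit{Step 3: The remaining unknowns.} We have $\|M-f(M)\|_{W^{1,2}}\le C$ by Lemma~\ref{energy}, and
\[\|\nabla v\,F-(v\cdot\nabla)F\|_2+\|(v\cdot\nabla)M\|_{W^{1,2}}\le C\|Av\|_2\big(\|F\|_{W^{1,2}}+\|M\|_{W^{2,2}}\big).\]
Test the last two components of $y'+\LL y=\GG(y,H)$ in $Z_0$ with those of $\LL y$. Gronwall's inequality then bounds $y$ in $L^\infty(0,T';Z)\cap L^2(0,T';Z_1)$. The equations give the bounds for $\partial_ty$ and $\nabla p$.
\end{proof}

\section{Stability estimates}

\begin{thm}\label{stab}
Let $y_1,y_2$ be the solutions from Theorem~\ref{main} for the fields $H_1,H_2$ and two initial values. Then
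\[\|y_1-y_2\|_{X_T}\le C\big(\|y_1(0)-y_2(0)\|_Z+\|H_1-H_2\|_\HH\big),\]
where $C$ depends on the two sets of data as in Theorem~\ref{main}.
\end{thm}

\begin{proof}
By \eqref{bound}, estimate \eqref{lip} applies; in case (O) we first cut off $W$ outside a ball. We use the equivalent norms $\|\LL^{1/2}\cdot\|_{Z_0}$ on $Z$ and $\|\LL\cdot\|_{Z_0}$ on $Z_1$. Test the equation for $\bar y=y_1-y_2$ with $\LL\bar y$, and absorb $|\bar y|_*$ by interpolation. This gives
\[\ddt\|\bar y\|_Z^2+\frac12\|\bar y\|_{Z_1}^2\le C\big(1+\|y_1\|_{Z_1}^2+\|y_2\|_{Z_1}^2+\|H_1\|_{W^{1,2}}^2\big)\|\bar y\|_Z^2+C\|\bar H\|_{W^{1,2}}^2 .\]
We conclude by Gronwall's inequality, and use \eqref{lip} once more for $\partial_t\bar y$.
\end{proof}

\section{The three-dimensional model}\label{sec3d}

In this section $d=3$. A smooth function is \emph{flat} on a set if all its derivatives, including that of order zero, vanish there. We assume the following.
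\begin{itemize}
\item[(B)] There are $u\in C^\infty((\R^3\times[0,1])\setminus\{(0,1)\})$ and $\mathsf f\in C^\infty(\R^3\times[0,1])$, with spatial supports in a fixed ball, that solve $\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi=\mathsf f$, $\dvr u=0$ for $t<1$, and:
\begin{itemize}
\item[(B1)] $u$ is unbounded and $\mathsf f$ is flat at $(0,1)$;
\item[(B2)] each derivative of $u$ is $O((|x|+1-t)^{-K})$, with $K$ depending on the derivative.
\end{itemize}
\end{itemize}
Apart from (B2), this is the blow-up result of \cite[Theorems~1.1 and~3.1]{OAI}; see also \cite{LR1} and the summary in \cite[Section~1]{CIV}. Property (B2) reflects how these flows are built: each derivative costs a fixed power of the concentration scale, cf.\ \cite[Section~1.2]{LR2}. It is not part of the quoted statements, and we have not rederived it. We therefore keep (B) as a hypothesis.

\begin{thm}\label{blow}
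Assume \textup{(B)}. Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$-boundary, $W\in C^3(\R^{3\times3})$ and $T>0$. There is $H\in C^\infty(\overline\Omega\times[0,T])$, vanishing near $t=0$, such that \eqref{sys} with $(v_0,F_0,M_0)=(0,0,e_3)$ has a smooth solution on $[0,T)$ for which
\[F=0,\qquad M\in C^\infty(\overline\Omega\times[0,T]),\qquad\limsup_{t\uparrow T}\|v(t)\|_\infty=\infty .\]
For these data there is no strong solution on $[0,T]$.
\end{thm}

After translating and rescaling, $u$ has viscosity $\nu$, is defined for $t\in[T_0,T]$ with $T_0>0$, and is singular at $(0,T)$. Moreover $u$ and $\mathsf f$ are supported in $B_{r_0}$, where $r_0\le1$ and $\overline{B_{2r_0}}\subset\Omega$. Define
\[\RR(v,M)=\partial_tv+(v\cdot\nabla)v-\nu\Delta v+(\nabla M)^T\big(\partial_tM+(v\cdot\nabla)M\big).\]
Since $(\nabla M)^Tf(M)$ is a gradient, a pair with $\dvr v=0$ and $\PP\RR(v,M)=0$ solves the equations in \eqref{sys} with $F=0$ and
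\begin{equation}\label{H}
H=\partial_tM+(v\cdot\nabla)M-\Delta M+f(M).
\end{equation}
Near $t=T$ we take $M=e_3+me_1+ne_2$. The scalar $m$ replaces $\mathsf f$ to infinite order at $t=T$, and $n$ corrects the rest.

\begin{lem}\label{jets}
There are $z,m\in C^\infty(\overline\Omega\times[T_0,T])$, supported in $B_{2r_0}$ and flat at $(0,T)$, such that $U=u+z$ is solenoidal and $R=\PP\RR(U,me_1)$ is smooth up to $t=T$ and flat on $\overline\Omega\times\{T\}$.
\end{lem}

\begin{proof}
In this proof a subscript $j$ denotes $\partial_t^j$ at $t=T$. By (B1) there are integers $l_i\to\infty$ such that, for large $i$, the derivatives of order at most $l_i$ of $\mathsf f_0,\dots,\mathsf f_{l_i}$ are at most $2^{-il_i^2}$ on $\{|x|\le2^{1-i}\}$. Take $0\le\chi\in C_c^\infty(\frac14,4)$ with $\chi=1$ on $[\frac12,2]$ and put $\varrho(r)=\sum_{i\ge0}2^{-il_i}\chi(2^ir)$. This function is smooth, flat at $0$ and positive on $(0,r_0]$.

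Let $\mathfrak F$ be the class of smooth functions supported in $\overline{B_{r_0}}$ all of whose derivatives are $O(\varrho(|x|)^l)$ for every $l$. It contains every $\mathsf f_j$. It is stable under differentiation, and under multiplication by smooth functions, by $|x|^{-1}$, by $1/\varrho(|x|)$ and, thanks to (B2), by derivatives of the $u_j$.

Choose $m_0\in C_c^\infty(B_{2r_0})$ equal to $\int_0^{|x|}\varrho$ on $B_{r_0}$. Every vector field $\Gamma\in\mathfrak F$ can be written as
\begin{equation}\label{hodge}
\Gamma=z+\nabla q+a\nabla m_0,\qquad z,q,a\in\mathfrak F,\quad\dvr z=0 .
\end{equation}
Indeed, on each sphere $\{|x|=r\}$, split the tangential part of $\Gamma$ into the surface gradient of a mean-zero function $q$ and a tangential field $z$ without surface divergence. Elliptic estimates on the unit sphere, applied to all $r$-derivatives, give $z,q\in\mathfrak F$. The remainder is radial, and $\nabla m_0=\varrho(|x|)x/|x|$ on $B_{r_0}$.

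For functions $z,m,q$ of $(x,t)$, put $a=\partial_tm+(u+z)\cdot\nabla m$. Then $\PP\RR(u+z,me_1)=\PP E$, where
\[E=\mathsf f+\partial_tz+(u\cdot\nabla)z+(z\cdot\nabla)(u+z)-\nu\Delta z+a\nabla m+\nabla q .\]
We determine the Taylor coefficients inductively, starting from $z_0=0$ and $m_0$. For $x\ne0$,
\[E_j=z_{j+1}+\nabla q_j+a_j\nabla m_0+\Gamma_j .\]
Here $\Gamma_j$ depends only on $z_i,m_i$ with $i\le j$ and on $a_i$ with $i<j$. Apart from $\mathsf f_j$, each of its terms contains some $z_i$, a derivative of it, or some $a_i$. So $\Gamma_j\in\mathfrak F$. By \eqref{hodge} we can choose $z_{j+1},q_j,a_j\in\mathfrak F$ with $E_j=0$. We then put $m_{j+1}=a_j-((u+z)\cdot\nabla m)_j$, which is smooth and flat at $0$ by (B2).

Borel's construction with cutoffs in $t$ gives smooth $z,m,q$ with these coefficients. It preserves the supports and $\dvr z=0$. The functions $z$ and $m$ are flat at $(0,T)$, so their products with derivatives of $u$ are smooth by (B2). Thus $E$ is smooth and flat at $t=T$. The same holds for $\PP E$, since $\PP$ is bounded on every $W^{k,2}(\Omega)$.
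\end{proof}

For $v=U+w$, the equation $\PP\RR(v,M)=0$ reads
\begin{equation}\label{pert}
w'+\nu Aw+\PP\big[((U+w)\cdot\nabla)w+Bw\big]=J,\qquad B=\nabla U+(\nabla M)^T\nabla M,\quad J=-\PP\RR(U,M).
\end{equation}
Suppose that $\|U\|_\infty+\|B\|_\infty\le2\delta^{-1/2}$ on $I=[s,s+\delta]$, with $\delta\le1$. Testing with $Aw$ gives
\[\ddt\|\nabla w\|_2^2+\nu\|Aw\|_2^2\le C(\delta^{-1}+\|\nabla w\|_2^4)\|\nabla w\|_2^2+C\|J\|_2^2 .\]
Hence, if $\beta=\|\nabla w(s)\|_2+\|J\|_{L^2(I;L^2)}$ is below a threshold depending only on $\Omega$ and $\nu$, the strong solution exists on $I$. Testing also with $w$, we get
\begin{equation}\label{std}
\sup_I\|\nabla w\|_2+\|Aw\|_{L^2(I;L^2)}\le C\beta,\qquad\|\nabla w\|_{L^2(I;L^2)}\le C\big(\|w(s)\|_2+\|J\|_{L^1(I;L^2)}\big).
\end{equation}
Fix $\eta_1,\eta_2\in C_c^\infty(0,1)$ such that $\vartheta(\xi)=\int_{-\infty}^\xi(\eta_1'\eta_2-\eta_1\eta_2')$ has $\vartheta(1)=1$. For scalar functions $a,b$ of $x$,
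\begin{equation}\label{loop}
n=\eta_1(\xi)a+\eta_2(\xi)b\quad\Longrightarrow\quad\PP(\partial_\xi n\,\nabla n)=\vartheta'(\xi)\,\PP(a\nabla b).
\end{equation}
Finally, put $\|w\|_{(\delta)}=\|w\|_2+\delta^{1/2}\|\nabla w\|_2$.

\begin{lem}\label{kick}
Let $\delta$ be small, depending on $\Omega$ and $\nu$, let $I=[s,s+\delta]\subset[T_0,T)$, and let $0<\eps\le\delta^{12}$. Suppose that
\[\sup_I\big(\|U\|_\infty+\|\nabla U\|_\infty+\|\nabla m\|_\infty^2\big)\le\delta^{-1/4},\qquad\|R\|_{L^2(I;L^2)}\le\eps,\qquad\|w(s)\|_{(\delta)}\le\eps .\]
Then there is $n\in C_c^\infty(\Omega\times(s,s+\delta))$ with $\|n\|_{C^k}\le C_k\delta^{-12k-2}\eps^{1/2}$ such that \eqref{pert}, with $M=e_3+me_1+ne_2$, has a strong solution on $I$ satisfying
\[\sup_I\|\nabla w\|_2+\|Aw\|_{L^2(I;L^2)}\le C\delta^{-6}\eps,\qquad\|w(s+\delta)\|_{(\delta)}\le\eps/2 .\]
\end{lem}

\begin{proof}
Set $w(s)$ to zero within distance $3\delta$ of $\partial\Omega$ and mollify at scale $\delta$. By Hardy's inequality, the resulting field $a$ satisfies
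\[\|a\|_2\le\eps,\qquad\|a-w(s)\|_2\le C\delta\|\nabla w(s)\|_2\le C\delta^{1/2}\eps,\qquad\|a\|_{C^k}\le C_k\delta^{-k-3/2}\eps .\]
Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the support of $a$, with $\|\chi\|_{C^k}\le C_k\delta^{-k}$. With $\tau=\delta^{12}$ and $\xi_j=(t-s)/\tau-j+1$ put
\[n=\sum_{j=1}^3\big(\eta_1(\xi_j)\,\eps^{-1/2}a_j+\eta_2(\xi_j)\,\eps^{1/2}\chi x_j\big).\]
The $C^k$-bounds are immediate, and $|\nabla n|^2\le C\delta^{-5}\eps\le1$. The three summands have disjoint time supports in $(s,s+3\tau)$. By \eqref{loop}, $J=-J_0-J_1$ with
\[J_0=\tau^{-1}\sum_j\vartheta'(\xi_j)\PP(a_je_j),\qquad J_1=R+\PP\big((U\cdot\nabla n)\nabla n\big).\]
We have $\int_IJ_0=\PP a$, $\|J_0\|_{L^1L^2}\le C\eps$, $\|J_0\|_{L^2L^2}\le C\delta^{-6}\eps$ and $\|J_1\|_{L^2L^2}\le\eps+C\tau^{1/2}\delta^{-21/4}\eps\le C\eps$.

So \eqref{std} applies with $\beta\le C\delta^{-6}\eps\le C\delta^6$. It gives the first assertion, as well as $\|\nabla w\|_{L^2L^2}\le C\eps$ and $\|(w\cdot\nabla)w\|_{L^2L^2}\le C\beta^2\le C\eps$. Therefore $w'+\nu Aw=-J_0+J_2$ with $\|J_2\|_{L^2L^2}\le C\delta^{-1/4}\eps$. By Duhamel's formula,
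\[w(s+\delta)=e^{-\nu\delta A}\PP(w(s)-a)+\int_I\big(e^{-\nu\delta A}-e^{-\nu(s+\delta-t)A}\big)J_0\,\mathrm dt+\int_Ie^{-\nu(s+\delta-t)A}J_2\,\mathrm dt .\]
By the spectral theorem, the $\|\cdot\|_{(\delta)}$-norms of the three terms are at most $C\delta^{1/2}\eps$, $C(\tau/\delta)\eps$ and $C\delta^{1/2}\|J_2\|_{L^2L^2}$. Their sum is at most $C\delta^{1/4}\eps\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blow}]
\textit{Step 1: The time steps.} By (B2), $\|U\|_{W^{1,\infty}}+\|\nabla m\|_\infty^2\le C(T-t)^{-K}$ for some $K\ge1$. Put $\theta=1/(4K)$ and $t_k=T-k^{-\theta}$. The numbers $\delta_k=t_{k+1}-t_k\asymp k^{-1-\theta}$ decrease. Fix $k_1$ with $t_{k_1}>T_0$ and set
\[\eps_k=2^{-k}+\sum_{j=k_1}^k2^{j-k}\|R\|_{L^2(t_j,t_{j+1};L^2)} .\]
Then $\eps_{k+1}\ge\eps_k/2$, and $\eps_k=O(k^{-l})$ for every $l$ because $R$ is flat. For all $k\ge k_0$, with $k_0$ large, the hypotheses of Lemma~\ref{kick} that do not concern $w$ hold for $(s,\delta,\eps)=(t_k,\delta_k,\eps_k)$.

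\textit{Step 2: Starting from rest.} Let $s=t_{k_0}$, let $\sigma>0$ be small, and put $\xi=2+(t-s)/\sigma$. Take $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ on $B_{2r_0}$. For $0\le t\le s$ define
\[U^\sigma=\vartheta(\xi)U,\qquad M=e_3-\eta_1(\xi)U+\eta_2(\xi)\chi_0x+\vartheta(\xi-1)me_1 .\]
This pair equals $(0,e_3)$ for $t\le s-2\sigma$, and $(U,e_3+me_1)$ near $t=s$. In $\PP\RR(U^\sigma,M)$ the terms of order $1/\sigma$ vanish. For $\xi\le1$ this follows from \eqref{loop}, applied to each component of $M$. For $\xi\ge1$ it holds because $m\nabla m$ is a gradient. The other terms are bounded uniformly in $\sigma$.

We solve \eqref{pert} for this pair with $w=0$ on $[0,s-2\sigma]$. By \eqref{std}, $\|\nabla w(s)\|_2\le C\sigma^{1/2}$. Fix $\sigma$ so that $\|w(s)\|_{(\delta_{k_0})}\le\eps_{k_0}$. Then apply Lemma~\ref{kick} successively for $k\ge k_0$, with $U^\sigma=U$ for $t\ge s$. This gives $M$ and $v=U^\sigma+w$ on $[0,T)$ with $\PP\RR(v,M)=0$.

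The coefficients and the source in \eqref{pert} are smooth and vanish near $t=0$. So $w$ is smooth on $\overline\Omega\times[0,T)$, by the standard regularity of strong solutions. At each time $M=e_3$ near $\partial\Omega$, so the boundary conditions hold.

\textit{Step 3: Smoothness at $t=T$.} By the $C^k$-bounds in Lemma~\ref{kick}, $n$ extends flatly to $t=T$, and hence so does $J$. For $w^{(j)}=\partial_t^jw$ we claim that
\begin{equation}\label{flat}
\sup_{s<t<T}\frac{\|\nabla w^{(j)}\|_2^2}{(T-t)^l}+\int_s^T\frac{\|Aw^{(j)}\|_2^2+\|w^{(j+1)}\|_2^2}{(T-t)^l}\,\mathrm dt<\infty\qquad\text{for all }j,l .
\end{equation}
For $j=0$ this follows from Lemma~\ref{kick} and \eqref{pert}. For $j\ge1$, differentiate \eqref{pert} $j$ times and collect all terms without $w^{(j)}$ in a source $J^*$. By induction, (B2) and $\|(w^{(i)}\cdot\nabla)w^{(j-i)}\|_2\le C\|Aw^{(i)}\|_2\|\nabla w^{(j-i)}\|_2$, the function $(T-t)^{-l}\|J^*\|_2^2$ is integrable for every $l$. Testing with $A^iw^{(j)}$ gives, for some $K'$,
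\[\ddt\|A^{i/2}w^{(j)}\|_2^2+\nu\|A^{(i+1)/2}w^{(j)}\|_2^2\le C(T-t)^{-K'}\|A^{i/2}w^{(j)}\|_2^2+C\|J^*\|_2^2,\qquad i=0,1 .\]
Multiply by $(T-t)^{-l}$ and integrate. For $i=0$ the right-hand side is controlled by the induction hypothesis, and for $i=1$ by the case $i=0$. The equation then controls $w^{(j+1)}$. This proves \eqref{flat}.

It follows that $\|w^{(j)}\|_{W^{k,2}}=O((T-t)^l)$ for $k=2$ and all $j,l$. Elliptic regularity for $A$ in the differentiated equations extends this to every $k$ by induction. Thus $w$ extends flatly to $t=T$.

Consequently $M$ and $v-u$ are smooth up to $t=T$. Also $(u\cdot\nabla)M$ is smooth by (B2), since $\nabla M$ is flat at $(0,T)$. So the field \eqref{H} is smooth on $\overline\Omega\times[0,T]$, while $v$ is unbounded.

\textit{Step 4: Nonexistence.} Suppose that a strong solution exists on $[0,T]$. Testing \eqref{eqF} with $F$ gives $\ddt\|F\|_2^2\le C\|\nabla v\|_3^2\|F\|_2^2$, so $F=0$. By Lemma~\ref{local} the solution agrees on $[0,T)$ with the one constructed above. Then $u$ is bounded in $W^{1,2}\hookrightarrow L^6$ up to time $T$. By the Prodi--Serrin criterion $u$ is bounded, which contradicts (B1).
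\end{proof}

\end{document}
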